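# A short proof of Seiller's correspondence between masas and fragments of linear logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Seiller related the Dixmier type of a maximal abelian subalgebra (masa) of the hyperfinite II∞ factor to the fragment of linear logic that it interprets. A singular masa interprets nothing non-trivial, a semi-regular one interprets multiplicative-additive linear logic (MALL), and a regular one interprets elementary linear logic (ELL). We give a short, complete proof. It covers all four units, and ELL without polarity restrictions. We also correct two defects of the original interpretation.

## 1. Introduction

### 1.1 Definitions

We follow Seiller [1], whose model is a variant of Girard's [4]. Let $M$ be the hyperfinite II∞ factor, with trace $\mathrm{tr}$, and let $P\subset M$ be a masa. Let $N(P)$ be the group of unitaries of $M$ normalising $P$. The masa is *singular*, *regular* or *semi-regular* if $N(P)''$ is, respectively, $P$, $M$, or a factor other than $M$.

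Let $\mathcal G=\mathcal G(P)$ be the set of partial isometries $v\in M$ with source $v^*v\in P$, range $vv^*\in P$, and $vPv^*\subset P$. It is closed under products. It is closed under adjoints, because $v^*Pv$ commutes with $P$. It is closed under *orthogonal sums*, whose terms have pairwise orthogonal sources and pairwise orthogonal ranges. Put $\mathcal G_n=\mathcal G(P\otimes D_n)\subset M\otimes M_n$, where $D_n$ is the diagonal algebra.

A *project* $a$ consists of:

- a finite projection $p\in M$, its *carrier*;
- a real number $w_a$, its *wager*;
- a finite type I von Neumann algebra $\mathfrak A$, its *dialect*, with a *pseudo-trace* $\alpha$ (a faithful normal hermitian tracial functional, not necessarily positive);
- a hermitian contraction $A\in pMp\otimes\mathfrak A$.

We omit projects of infinite wager, which are orthogonal to nothing. Put $|a|=\alpha(1)$. The operator of a project is denoted by the corresponding capital letter. Operators of different projects are combined over the tensor product of their dialects, taken in any order, and $\tau$ is the product of $\mathrm{tr}$ and the pseudo-traces. With $\rho$ the spectral radius, put

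$$\langle a,b\rangle=w_a|b|+w_b|a|+\sum_{k\ge1}\frac{\tau((AB)^k)}k\quad\text{if }\rho(AB)<1,\tag{1}$$

and $\langle a,b\rangle=\infty$ otherwise. Projects with the same carrier are *orthogonal* if $\langle a,b\rangle\ne0,\infty$. A *conduct* is a set of projects equal to its biorthogonal.

On any carrier, $\mathbf 0$ is the project with wager $0$, operator $0$, dialect $\mathbb C$ and $|\mathbf 0|=1$. For real $\lambda\neq0$, the *inflation* $a+\lambda\mathbf 0$ has wager $w_a$, pseudo-trace $\alpha\oplus\lambda$ and operator $A\oplus0$. For $\lambda=0$ it is $a$. A *dichology* is a conduct which, together with its orthogonal, is stable under inflation.

A project is *balanced* if its wager is $0$ and its dialect is some $M_n$ with the normalised trace. It is *promising* if moreover, in some basis of the dialect, $A\in\mathcal G_n$, and $\tau(eA)=0$ for every projection $e\in P\otimes M_n$.

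MALL is the usual one-sided propositional calculus, with cut and all four units. ELL [5] adds the rules

$$\frac{\vdash\Gamma}{\vdash\Gamma,?\varphi}\qquad\frac{\vdash\Gamma,?\varphi,?\varphi}{\vdash\Gamma,?\varphi}\qquad\frac{\vdash\Gamma,\varphi}{\vdash\,?\Gamma,!\varphi}.$$

### 1.2 The theorem

**Theorem** (Seiller [1]).

1. *If $P$ is singular, every promising project has operator $0$. So no fragment of linear logic has a non-trivial interpretation.*
2. *If $P$ is semi-regular or regular, MALL has a sound interpretation by promising projects.*
3. *If $P$ is regular, so does ELL.*

Precisely, let $\delta$ be any assignment of dichologies, with carriers in $P$, to the variables. We construct dichologies $\|\varphi\|$ with $\|X\|=\delta(X)$ and $\|\varphi^\perp\|=\|\varphi\|^\perp$. To each proof $\pi$ of $\vdash\varphi_1,\dots,\varphi_n$ we assign a promising project
$$\pi^\bullet\in\|\varphi_1\mathbin{⅋}\cdots\mathbin{⅋}\varphi_n\|.$$
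It is built rule by rule, and cut is interpreted by execution.

### 1.3 The previous proof, and what is new

The only earlier proof I know is that of [1]. For part 1 it uses theorems of Dye and Chifan on normalisers. For part 2 it uses a theorem of Jones and Popa, an adjunction formula quoted from Girard, a computation of several pages for cut, and the observational equivalence of [2]. For part 3 it uses the Connes–Feldman–Weiss theorem, and refers for soundness itself to the polarised calculi of [3].

The present proof makes four simplifications.

- Part 1 follows by looking at matrix entries.
- Proofs are interpreted by operators that reverse a sign. This gives the trace condition at once, and reduces cut to a few lines (Lemma 5).
- A nowhere vanishing affine function is constant (Lemma 3). This handles the wagers and the $\&$ rule.
- One construction, the gate (Lemma 6), handles $\bot$, weakening and the contexts of promotion. Every formula then denotes a dichology, so polarities are unnecessary.

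No lemma of [1], [2] or [3] is used. Beyond textbook facts we need two results, both from sources already used in [1].

**(FK)** [6; 7, §§2–3]. For a finite normal trace $\tau$ on a von Neumann algebra, $\ell(x)=-\tau(\log|x|)$ satisfies $\ell(xy)=\ell(x)+\ell(y)$ on invertible elements, and $\ell(e^y)=-\mathrm{Re}\,\tau(y)$. By linearity this holds for pseudo-traces, which are differences of such traces.

**(CFW)** [8]. The crossed product of a free ergodic probability-preserving action of a countable amenable group is hyperfinite. Any two Cartan subalgebras of a hyperfinite factor are conjugate by an automorphism. Here a Cartan subalgebra is a regular masa with a faithful normal conditional expectation.

We use (CFW) only in part 3, to choose one isomorphism.

**Two corrections.** The interpretation of [1], read literally, is unsound for two independent reasons. The appendix gives counterexamples, and is not needed for the proof.

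First, the quoted adjunction fails for the cut-off $\rho(AB)<1$. We keep (1) and Seiller's clauses for the connectives, but take their biorthogonals in a larger stock of tests (§3). The dichologies $\|\varphi\|$ of the original model are then read off (§4).

Second, the $\&$ rule fails when a premise holds vacuously. We interpret proofs of such sequents by $\mathbf 0$.

**Credits.** The interpretations of the multiplicative and additive rules, contraction through the dialect, and promotion through an amenable group follow Girard [4] and Seiller [1–3]. Our exponential is Girard's with one extra link, closed under inflation. The arguments on normalisers are classical in style and go back to Dye [9]. The independent phases of §3 are suggested by the main loop theorem of robust control [10].

## 2. Normalisers

**Proof of part 1.** Let $P$ be singular. We first show that $\mathcal G\subset P$. Take $v\in\mathcal G$ and a projection $e\in P$, and put $x=(1-e)ve$. The source and range of $x$ are orthogonal, so
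$$U=x+x^*+(1-x^*x-xx^*)$$
is a unitary in $\mathcal G$. By singularity $U\in P$, whence $x=(1-e)Ue=0$. The same holds with $1-e$ in place of $e$. Thus $v$ commutes with $P$, and $v\in P$.

Now let $a$ be promising. Since $A_{ij}\otimes e_{11}=e_{1i}Ae_{j1}\in\mathcal G_n$, every entry $A_{ij}$ lies in $\mathcal G\subset P$. So the projections $e_\pm=(A^2\pm A)/2$ lie in $P\otimes M_n$, and $\tau(e_\pm)=\pm\tau(e_\pm A)=0$. Hence $A=0$. ∎

From now on $N(P)''$ is a factor.

**Lemma 1.** *If $p,q\in P$ are projections, $p$ is finite and $\mathrm{tr}\,p\le\mathrm{tr}\,q$, then some $v\in\mathcal G$ has source $p$ and range under $q$.*

*Proof.* Let $v$ be a maximal orthogonal sum of elements of $\mathcal G$ with sources under $p$ and ranges under $q$. Suppose $p'=p-v^*v\neq0$. Then $q'=q-vv^*\ne0$. The projection $\bigvee_{U\in N(P)}Up'U^*$ lies in $P$ and commutes with $N(P)$, so it equals $1$. Hence some $q'Up'$ is non-zero, contradicting maximality. ∎

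## 3. Execution

An *extended project* is a project $a$ together with a set $\hat a$ of contractions of $pMp\otimes\mathfrak A$, its *halo*. The halo must contain $A$ and be stable under multiplication by the unit circle $\mathbb T$. The projects of §1 are called *ordinary*, and have halo $\mathbb TA$.

Call $a$ and $b$ *compatible* if $1-A'B'$ is invertible for all $A'\in\hat a$ and $B'\in\hat b$. In that case put
$$\langle a,b\rangle=w_a|b|+w_b|a|+\ell(1-AB),$$
and otherwise put $\langle a,b\rangle=\infty$. We allow different carriers here, and compute $\ell$ in a finite corner containing both.

For ordinary projects this is exactly (1). Indeed compatibility then means $\rho(AB)<1$, the series in (1) is real, and (FK) identifies it with $\ell(1-AB)$.

From now on projects, conducts and dichologies are extended unless called ordinary. *Shrinking* a halo to $\mathbb TA$ changes no finite value of $\langle\cdot,\cdot\rangle$, so conducts are stable under shrinking.

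Let $a,b,f$ have carriers $p,q,p+q$, where $pq=0$.

- The *tensor* $a\otimes b$ has wager $w_a|b|+w_b|a|$ and operator $A+B$.
- The *execution* $f::a$ is defined when $f$ and $a$ are compatible. It has carrier $q$, wager $\langle f,a\rangle$ and operator $F::A=q(1-FA)^{-1}Fq$.

In both cases dialects and pseudo-traces are tensored. The halo of a tensor, execution or inflation is obtained by applying the same formula to all choices of halo elements. Thus in $a\otimes b$ the two operators may be rotated independently.

The operator $F::A$ is hermitian, since $(1-FA)^{-1}F=F(1-AF)^{-1}$. Each $F'::A'$ is a contraction. Indeed, if $\xi=q\xi$ and $\eta=(1-F'A')^{-1}F'\xi$, then $\eta=F'(\xi+A'\eta)$, so $\|p\eta\|^2+\|q\eta\|^2\le\|\xi\|^2+\|p\eta\|^2$.

Note also that $\ell(1-x)=0$ when $x=pxq$, because conjugation by $1-2p$ turns $1-x$ into its inverse.

**Lemma 2 (adjunction).** *If $f::a$ is defined, then $\langle f,a\otimes b\rangle=\langle f::a,b\rangle$. Otherwise $\langle f,a\otimes b\rangle=\infty$.*

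*Proof.* Take halo elements $F',A',B'$. If $1-F'A'$ is not invertible, then $1$ is a boundary point of the spectrum of $F'A'$. So there are unit vectors with $F'A'\xi_k-\xi_k\to0$. Then $\|p\xi_k\|\to1$, so $B'\xi_k\to0$, and $1-F'(A'+B')$ is not invertible.

If $1-F'A'$ is invertible, put $Y=(1-F'A')^{-1}F'$. Then
$$1-F'(A'+B')=(1-F'A')\,\bigl(1-(F'::A')B'\bigr)\,(1-pYB').$$
The last factor is invertible and has $\ell=0$. This settles compatibility. Applying $\ell$ to the identity for $F,A,B$ and adding the wager terms gives the equality. ∎

Block-diagonal decomposition gives two further identities, valid when their right sides are defined and finite:

$$(f\otimes g)::(a\otimes b)=(f::a)\otimes(g::b),\tag{2}$$
$$\langle f,(a+\lambda\mathbf 0)\otimes c\rangle=\langle f,a\otimes c\rangle+\lambda\langle f,\mathbf 0\otimes c\rangle.\tag{3}$$

Next, let $g$ be ordinary and balanced, with operator $W+W^*$ where $W=pWq$. For $a$ on $p$, each $GA'=W^*A'$ maps $p$ into $q$. Therefore

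$$g::a\ \text{ has wager } w_a,\ \text{ operator } W^*AW\ \text{ and halo } W^*\hat aW.\tag{4}$$

A *link* is such a $g$ with dialect $\mathbb C$, where $W\in\mathcal G$ has source $q$ and range $p$. It turns a project at either end into its copy at the other.

## 4. Formulas and tests

Call a project, or a set of projects, *wager-free* if its wagers are $0$. Since $\langle a+\lambda\mathbf 0,b\rangle=\langle a,b\rangle+\lambda w_b$, any set $E$ of projects on a given carrier satisfies:

- if $E$ is wager-free, then $E^\perp$ is stable under inflation;
- if $E$ contains all inflations of some project, then $E^\perp$ is wager-free.

The empty set is a conduct, since $\mathbf 0+(-1)\mathbf 0$ is orthogonal to nothing. We obtain the following criterion, for ordinary and extended projects alike.

**(D)** *If $E$ or $E^\perp$ is empty, or if both are wager-free, then $E^{\perp\perp}$ is a dichology.*

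**Lemma 3.** *Let $E_1,\dots,E_n$ be non-empty dichologies on orthogonal carriers, with $n\ge1$. Suppose $f\perp c_1\otimes\dots\otimes c_n$ for all $c_i\in E_i$. Then $\langle f,c_1\otimes\dots\otimes c_n\rangle$ becomes $0$ when one or more of the $c_i$ are replaced by $\mathbf 0$. Moreover $f$ and all the $E_i$ are wager-free.*

*Proof.* By (3), $\langle f,\bigotimes_i(c_i+\lambda_i\mathbf 0)\rangle$ is a real polynomial, affine in each $\lambda_i$. It never vanishes, so it is constant. The coefficients of its non-constant monomials are the values in question. Replacing every $c_i$ gives $w_f=0$. Finally, $E_i^\perp$ contains $f::\bigotimes_{j\ne i}c_j$ and all its inflations, so $E_i$ is wager-free. ∎

Each formula $\varphi$ receives a carrier $p\in P$, a conduct $[\varphi]$ on it, and a *sign* $s=p^+-p^-$, where $p=p^++p^-$ is a splitting into projections of $P$. Negation keeps the carrier, reverses the sign, and sets $[\varphi^\perp]=[\varphi]^\perp$.

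An element of $\mathcal G$ with source $p$ transports these data to a *copy*. In a compound formula or a sequent, we first place the constituents on orthogonal copies, using Lemma 1, and then add their carriers and signs. Two placements differ by a single element of $\mathcal G$, so we may use whichever is convenient.

For the following *positive* formulas put $[\varphi]=E^{\perp\perp}$. Their negations define $X^\perp$, $\top$, ⅋ and $\&$.

| $\varphi$ | generating set $E$ |
|---|---|
| $X$ | $\delta(X)$, with $p^-=0$ |
| $0$ | $\emptyset$, on the carrier $0$ |
| $\varphi_1\otimes\varphi_2$ | all $a\otimes b$ with $a\in[\varphi_1]$, $b\in[\varphi_2]$ |
| $\varphi_1\oplus\varphi_2$ | all $a\otimes\mathbf 0$ with $a\in[\varphi_1]$, and all $\mathbf 0\otimes b$ with $b\in[\varphi_2]$ |

The positive formulas $1$ and $!\varphi$ are added in §§6–7.

**Lemma 4.** *Each $[\varphi]$ is a dichology.*

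*Proof.* Use induction and (D), assuming $E$ and $E^\perp$ non-empty. For $\otimes$, Lemma 3 shows that both are wager-free. For $X$ and $\oplus$, the set $E$ is stable under inflation, so $E^\perp$ is wager-free. To see that $E$ is too, take $f\in E^\perp$. For $X$, shrinking $f$ gives a member of the ordinary orthogonal of $\delta(X)$. For $\oplus$, executing $f$ against $\mathbf 0$ on one summand gives a member of the orthogonal of the other. These orthogonals are stable under inflation, so $E$ is wager-free. ∎

A *test* of $\Gamma=\varphi_1,\dots,\varphi_n$ is a project $c_1\otimes\dots\otimes c_n$ with $c_i\in[\varphi_i^\perp]$. The empty tensor is $\mathbf 0$ on the carrier $0$. Let $[\Gamma]$ be the orthogonal of the set of tests.

By Lemma 2, the set $\{x: f\perp c\otimes x\}$ is $\{f::c\}^\perp$ or empty, hence a conduct. So **to prove $f\in[\Gamma]$, it suffices to let each $c_i$ range over a generating set**. In particular $[\Gamma,\varphi,\psi]=[\Gamma,\varphi\mathbin{⅋}\psi]$, and $[\Gamma]=[\varphi_1\mathbin{⅋}\cdots\mathbin{⅋}\varphi_n]$.

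**Returning to ordinary projects.** For positive $\varphi$, let $O$ be the set of ordinary members of $[\varphi]$. Let $\|\varphi^\perp\|$ be its ordinary orthogonal, and $\|\varphi\|$ its ordinary biorthogonal. The set $O$ is empty, or contains every ordinary project, or is wager-free and stable under inflation. So these are dichologies by (D).

For a variable, $O$ contains $\delta(X)$ and is orthogonal to the ordinary orthogonal of $\delta(X)$. Hence $\|X\|=\delta(X)$. For every formula $\varphi$, the ordinary members of $[\varphi]$ belong to $\|\varphi\|$. It therefore remains to find an ordinary promising $\pi^\bullet\in[\Gamma]$.

## 5. Multiplicatives, additives and cut

A *wiring* on a carrier with sign $s$ is an ordinary balanced project $f$, with dialect $M_n$ for $n$ a power of $2$, such that
$$F\in\mathcal G_n,\qquad sF=-Fs.$$

**Lemma 5.** (a) *Every wiring is promising.*

(b) *Let $k$ be a wiring on $p+q$, with dialect $M_n$, and let $\sigma$ be a compatible sign-reversing link on $p$. Then the operator of $k::\sigma$ lies in $\mathcal G_n$ and reverses the sign.*

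*Proof.* (a) Any $e\in P\otimes M_n$ commutes with $s$. So $\tau(eF)=-\tau(esFs)=-\tau(eF)$.

(b) Write $\sigma$ also for the operator of the link. The powers of $K\sigma$ are partial isometries and $\rho(K\sigma)<1$, so $K\sigma$ is nilpotent. Thus $K::\sigma$ is the finite sum of the operators $qy_jq$, where $y_j=(K\sigma)^jK$. Each is hermitian, lies in $\mathcal G_n$ and reverses the sign. For $i<j$,
$$(qy_jq)(qy_iq)=q(K\sigma)^{j-i}(y_iqy_i)q=0,$$
because $y_iqy_i\in P\otimes D_n$ commutes with $q$, and $\sigma q=0$. So the sum is orthogonal. ∎

Parts 2 and 3 now follow from one statement.

**Proposition.** *Each proof $\pi$ of $\vdash\Gamma$ is interpreted by a wiring $\pi^\bullet\in[\Gamma]$, which is $\mathbf 0$ if $\Gamma$ has no test.*

The proof is by induction on $\pi$, and continues through §7. If the conclusion has no test, put $\pi^\bullet=\mathbf 0$. This covers the $\top$ rule. Otherwise use the clauses below, shrinking the halo of the result. We write $f,g$ for the interpretations of the premises.

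Provable sequents are non-empty, as one sees by erasing $!$ and $?$ and reading the rules classically. So by Lemma 3, every factor of a test of a premise is wager-free. We also use:

**(∗)** *If $f$ interprets a proof of $\vdash\Gamma,\varphi$ and $c$ is a test of $\Gamma$, then $f::c$ is defined and lies in $[\varphi]$. It is wager-free if $c$ is.*

If $[\varphi^\perp]\neq\emptyset$, this follows from Lemma 2 and the fact that $[\varphi]$ is then wager-free. Otherwise $f=\mathbf 0$ and $[\varphi]$ contains every project.

**Axiom.** Take the link between the two copies in $\vdash\varphi^\perp,\varphi$. It reverses the sign, and passes all tests by (4) and Lemma 2.

**Par and exchange.** Keep $f$.

**Tensor.** Take $f\otimes g$. For tests $c,d$ of the two contexts, (2) and (∗) show that $(f\otimes g)::(c\otimes d)$ is a generator of $[\varphi\otimes\psi]$. Apply Lemma 2.

**Plus.** Take $f\otimes\mathbf 0$. Then $(f\otimes\mathbf 0)::c=(f::c)\otimes\mathbf 0$ is a generator of $[\varphi\oplus\psi]$. The other rule is symmetric.

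**Cut.** The tensor case gives a wiring $k\in[\Gamma,\Delta,\varphi\otimes\varphi^\perp]$. The axiom case gives a link $\sigma\in[\varphi\otimes\varphi^\perp]^\perp$. Take $k::\sigma$. This is the execution of $f$ against $g$, written with the cut formulas on separate carriers.

For every test $c$ of $\Gamma,\Delta$ we have $k\perp\sigma\otimes c$, and at least one such test exists. By Lemma 2, $k::\sigma$ is defined and lies in $[\Gamma,\Delta]$. It is wager-free by Lemma 3, so it shrinks to a wiring by Lemma 5.

**With.** Place the context identically in the premises $\vdash\Gamma,\varphi$ and $\vdash\Gamma,\psi$. Take the wiring $h$ with operator $F\otimes e_{11}+G\otimes e_{22}$, using a new dialect factor $M_2$. By symmetry it suffices to consider a test $c\otimes a\otimes\mathbf 0$ with $a\in[\varphi^\perp]$. Since $c$ and $a$ are wager-free,
$$2\langle h,c\otimes a\otimes\mathbf 0\rangle=\langle f,c\otimes a\rangle+|a|\,\langle g,c\otimes\mathbf 0\rangle.$$
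The first term is finite and non-zero. The second vanishes, by Lemma 3 if $[\psi^\perp]\ne\emptyset$, and because $g=\mathbf 0$ otherwise.

This proves part 2 for the calculus of [1], which omits $1$ and $\bot$.

## 6. Gates and multiplicative units

Using Lemma 1, fix a link $u$ between orthogonal non-zero finite projections $t^+,t^-\in P$. Call it the *tag*, and put $t=t^++t^-$. We write $u$ also for its operator.

If $P$ has no non-zero finite projection, all carriers are $0$. In that case take $u=0$. The map $\Omega$ of §7 is then only applied to $0$ and need not be constructed, and the arguments are otherwise unchanged.

Let $[1]$ be generated by the inflations of $u$, with sign $t^+-t^-$. It is a dichology by (D). The **rule for $1$** is interpreted by $u$.

The next lemma routes a wiring through a tag, so that it acts only when the tag is present.

**Lemma 6 (gate).** *Let $f$ be a wiring on $p$, and let $u$ be a copy of the tag, with either sign, on a carrier $t$ orthogonal to $p$. There are a wiring $g$ on $p+t$ and an integer $N\geq1$ such that, for every wager-free $x$ on $p$,*
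$$\langle g,x\otimes u\rangle=\tfrac1N\langle f,x\rangle,\qquad\langle g,x\otimes\mathbf 0\rangle=0.$$

*Proof.* Let $t^-$ denote the negative half of this copy. By repeated use of Lemma 1, there are $v_1,\dots,v_N\in\mathcal G$ whose sources partition $p^+$ and whose ranges lie under $t^-$. Pad with zeros so that $N$ is a power of $2$. In a new dialect factor $M_N$, put
$$J=\sum_i v_i\otimes e_{i1},\qquad W=J+uJF,\qquad G=W+W^*.$$
Here $J$ maps $p^+$ into $t^-$, and $uJF$ maps $p^-$ into $t^+$. So all the sums are orthogonal, and $G$ defines a wiring. Since $J^*J=p^+\otimes e_{11}$ and $J^*uJ=0$,
$$W^*uW=J^*JF+FJ^*J=F\otimes e_{11}.$$
By (4), $g::u$ and $g::\mathbf 0$ are ordinary and wager-free, with operators $F\otimes e_{11}$ and $0$. Apply Lemma 2. ∎

For the **rule for $\bot$**, gate $f$ through the tag of $\bot$. By (3), the value on a test $c\otimes(u+\lambda\mathbf 0)$ is $\langle f,c\rangle/N\ne0,\infty$. This completes part 2.

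## 7. Exponentials

Now let $P$ be regular. The supremum of its finite projections is non-zero and commutes with $N(P)$, so it is $1$. Thus the trace is semifinite on $P$, and $P$ is a Cartan subalgebra.

### Boxes

Give $\{0,1\}^{\mathbb Q}$ the fair-coin measure. The countable solvable group
$$\Lambda=\Bigl(\bigoplus_{\mathbb Q}\mathbb Z/2\Bigr)\rtimes\mathrm{Aff}(\mathbb Q)$$
acts on it by flipping and permuting coordinates. The action is ergodic by the zero–one law. It is essentially free, because a non-trivial flip has no fixed point and a non-trivial affine map moves infinitely many coordinates.

Let $\mathcal C=L^\infty(\{0,1\}^{\mathbb Q})$ and $\mathcal K=\mathcal C\rtimes\Lambda$. By (CFW), $\mathcal K$ is the hyperfinite II₁ factor. So $M\bar\otimes\mathcal K\cong M$, and $P\bar\otimes\mathcal C$ is a Cartan subalgebra. By (CFW) again, there is an isomorphism
$$\Omega:M\bar\otimes\mathcal K\to M\qquad\text{with}\qquad\Omega(P\bar\otimes\mathcal C)=P.$$
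It scales the trace by a constant. This is our only use of regularity.

Each coordinate and its flip generate a copy of $M_2$ with matrix units in $\mathcal G(\mathcal C)$. These copies commute. Let $\mathcal R\subset\mathcal K$ be generated by those with integer index.

Let $a$ be balanced, with carrier $p$ and dialect $M_d$, and let $\theta:M_d\to\mathcal R$ be a unital embedding. The *box* $a^\theta$ is the balanced project with dialect $\mathbb C$ obtained by applying $\Omega\circ(\mathrm{id}\otimes\theta)$ to the operator and halo of $a$. Its carrier is $\Omega(p\otimes1)$.

If $\varphi$ has carrier $p$ and sign $s$, then $!\varphi$ is carried by a *body* $\Omega(p\otimes1)$, with sign $\Omega(s\otimes1)$, together with an orthogonal copy of the tag. Put
$$[!\varphi]=\{(a^\theta\otimes u)+\lambda\mathbf 0:\ a\in[\varphi]\text{ balanced},\ \theta\text{ as above},\ \lambda\in\mathbb R\}^{\perp\perp}.$$
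This is a dichology by (D), and $?\varphi=(!\varphi^\perp)^\perp$. When $\varphi$ is moved by $v\in\mathcal G$, its boxes are moved by $\Omega(v\otimes1)\in\mathcal G$. So placements may still be chosen freely.

### Weakening

Extend $f$ by $\mathbf 0$ on the body of $?\varphi$, and gate the result through the tag of $?\varphi$. By (3) and Lemma 6, the value on a test $c\otimes((a^\theta\otimes u)+\lambda\mathbf 0)$ is $\langle f,c\rangle/N\neq0,\infty$.

### Contraction

Let $\Gamma,?\varphi,?\varphi$ be placed on $q,r,r'$. Let $v\in\mathcal G$ carry the copy on $r'$ to the copy on $r$. In a new dialect factor $M_2$, put
$$J=(q+r)\otimes e_{11}+v\otimes e_{21},\qquad H=JFJ^*.$$
Since $J\in\mathcal G_2$ preserves signs, $H$ defines a wiring $h$ on $q+r$.

Consider a test $c\otimes(x+\lambda\mathbf 0)$ with $x=a^\theta\otimes u$. Let $x'$ be the copy of $x$ on $r'$. Then $c\otimes x\otimes x'$ is a test of the premise, so $c$ is wager-free. For $S\in\hat c$ and $T\in\hat x\cup\{0\}$,
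$$H(S+T)=JF(S+T+v^*Tv)J^*.$$
Because $x$ has dialect $\mathbb C$, the operator $S+T+v^*Tv$ lies in the halo of $c\otimes x\otimes x'$ or of $c\otimes\mathbf 0\otimes\mathbf 0$. On the corner of $q+r+r'$, conjugation by $J$ is an injective $*$-homomorphism that halves the trace. Hence
$$2\langle h,c\otimes(x+\lambda\mathbf 0)\rangle=\langle f,c\otimes x\otimes x'\rangle+\lambda\langle f,c\otimes\mathbf 0\otimes\mathbf 0\rangle.$$
The first term is finite and non-zero. The second vanishes by Lemma 3.

### Promotion

Let $f$ interpret $\vdash\varphi_1,\dots,\varphi_n,\varphi_0$, placed on $p_1,\dots,p_n,p_0$. The conclusion is $\vdash\,?\varphi_1,\dots,?\varphi_n,!\varphi_0$. Call its tags $u_1,\dots,u_n,u_0$.

The dialect of $f$ is a tensor power of $M_2$. Fix a unital embedding $\theta_0$ of it in $\mathcal R$ that sends matrix units into $\mathcal G(\mathcal C)$. For $0\le j\le n$, let $\gamma_j\in\mathcal K$ be the unitary implementing the affine map $m\mapsto(n+1)m+j$. The algebras $\gamma_j\mathcal R\gamma_j^*$ lie in $\mathcal R$. They commute pairwise, since they use different residue classes. Put
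$$U=p_0\otimes1+\sum_{j=1}^np_j\otimes\gamma_j,\qquad H=\Omega\Bigl(U^*\,\bigl(\mathrm{id}\otimes(\mathrm{Ad}\,\gamma_0\circ\theta_0)\bigr)(F)\,U\Bigr).$$

The operator $F$ is the orthogonal sum of the $F_{ij}\otimes e_{ij}$, with $F_{ij}\in\mathcal G$. Also $U\in\mathcal G(P\bar\otimes\mathcal C)$ preserves signs. So $H$ defines a wiring $h$ with dialect $\mathbb C$, carried by the bodies. Interpret the rule by shrinking $h\otimes u_0$ and gating it successively through $u_1,\dots,u_n$.

It suffices to consider tests
$$\bigotimes_{j=1}^n\bigl((c_j^{\theta_j}\otimes u_j)+\lambda_j\mathbf 0\bigr)\otimes y,\tag{5}$$
where $c_j\in[\varphi_j^\perp]$ is balanced and $y\in[!\varphi_0]^\perp$. By (∗), $b=f::(c_1\otimes\dots\otimes c_n)$ is a balanced member of $[\varphi_0]$. The maps $\mathrm{Ad}\,\gamma_j\circ\theta_j$, for $0\le j\le n$, have commuting ranges. They therefore combine into a unital embedding $\theta$ of the dialect of $b$ in $\mathcal R$.

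On the corner of $p_0+\dots+p_n$, consider the injective $*$-homomorphism
$$Z\mapsto\Omega\bigl(U^*(\mathrm{id}\otimes\theta)(Z)U\bigr).$$
It sends $F$ to $H$, and the operator and halo of each $c_j$ to those of $c_j^{\theta_j}$. On the corner of $p_0$ it equals $\Omega\circ(\mathrm{id}\otimes\theta)$. It commutes with the execution formula and scales $\ell$ by a constant. Since $w_b=0$, it follows that
$$h::(c_1^{\theta_1}\otimes\dots\otimes c_n^{\theta_n})=b^\theta.$$

The inflations of $b^\theta\otimes u_0$ belong to $[!\varphi_0]$, so $y$ is wager-free. Now expand the value on the test (5) by (3), and remove the gates one at a time by Lemma 6. Every term in which some $c_j^{\theta_j}\otimes u_j$ is replaced by $\mathbf 0$ vanishes. By Lemma 2, the remaining term is a positive multiple of $\langle b^\theta\otimes u_0,y\rangle$, which is finite and non-zero.

This proves the Proposition, and with it the Theorem. ∎

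## Appendix. Why the two corrections are needed

Here all projects and operations are the ordinary ones of [1].

**A. The cut-off.** The adjunction already fails for
$$F=\begin{pmatrix}0&1/\sqrt2\\1/\sqrt2&-1/2\end{pmatrix},\qquad A=e_{11},\qquad B=e_{22}.$$
Here $FA$ is nilpotent and $F::A=0$, but $F(A+B)=F$ has eigenvalue $-1$.

Soundness itself fails as well. Given a project $a$ and a hermitian contraction $Z$, let $a[Z]$ have two extra dialect summands $\mathbb C$, with weights $+1$ and $-1$, both carrying $Z$. Then $\langle a[Z],b\rangle$ equals $\langle a,b\rangle$ if $\rho(ZB)<1$, and is $\infty$ otherwise.

Let $X$ be carried by $p_1+p_2$, the two ends of a non-zero link $S$. Let $m$ be the balanced project with dialect $\mathbb C$ and operator $(p_1+p_2)/2$. Put $b_0=m[p_1][p_2]$, and let $\delta(X)$ be the orthogonal of the inflations of $b_0$. This dichology contains $S$, and each of its members satisfies $\rho(Ap_i)<1$ for $i=1,2$.

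Write vectors on the carrier of $X\otimes X^\perp$ as $(\xi_1,\xi_2;\eta_1,\eta_2)$. Let $Z$ be $-1$ on the vectors $(\xi,0;\xi,0)$, be $+1$ on the vectors $(0,\xi;0,0)$, and be $0$ on their orthogonal complement. We claim that $\rho(Z(A+B))<1$ for all $a\in\delta(X)$ and all $b$.

Suppose not. In a faithful representation where approximate eigenvalues are eigenvalues [11], we have $Z(A+B)x=\lambda x$ with $|\lambda|=1$ and $x=(\xi_1,\xi_2;\xi_1,0)\ne0$. Put $y=(A+B)x$. Equality of norms forces $y=\lambda(-\xi_1,\xi_2;-\xi_1,0)$ and $(A+B)y=x$. There are two cases.

- If $\xi_1=0$, then $Ap_2$ has eigenvalue $\lambda$.
- If $\xi_1\ne0$, then $-\lambda$ is an eigenvalue of $B$, so $\lambda=\pm1$. The vector $x-\lambda y=2(\xi_1,0;\xi_1,0)$ is then an eigenvector of $A+B$ for $-\lambda$. So $Ap_1$ has eigenvalue $-\lambda$.

Both cases contradict $\rho(Ap_i)<1$. Hence, if $\sigma$ is the axiom link, both $\sigma$ and $\sigma[Z]$ are orthogonal to $X\otimes X^\perp$.

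Now take the cut-free proof of $\vdash X^\perp,\,X\otimes X^\perp,\,X\otimes X^\perp,\,X$ whose operator $F$ links the atoms 1–2, 3–4 and 5–6. The test $S\otimes\sigma[Z]\otimes\sigma\otimes b_0$ has a summand with operator $T=S\oplus Z\oplus\sigma\oplus p_1$. Let $\xi_{ij}$ be a fixed unit vector placed in coordinate $j$ of atom $i$. Both $F$ and $T$ permute, up to sign, the four vectors
$$\xi_{11}+\xi_{41},\qquad\xi_{12}+\xi_{51},\qquad\xi_{21}+\xi_{31},\qquad\xi_{22}+\xi_{61}.$$
So $\rho(FT)=1$, and the proof fails this test.

**B. Premises without tests.** Keep this $\delta(X)$, and put $\psi=0\otimes(X^\perp\mathbin{⅋}X)$, which denotes the empty conduct. Prove $\vdash X^\perp\oplus\psi,\ X\mathbin{\&}\top$ by the $\&$ rule. Derive the first premise from an axiom. Derive the second from $\vdash0,\top$ and $\vdash X^\perp\mathbin{⅋}X$.

Without our convention, the second premise is interpreted by the link $\sigma$ inside $\psi$. Since $\psi$ denotes the empty conduct, $(S\otimes\sigma)\otimes b_0$ is a test of the conclusion. Its value is $\infty$, because $\rho(\sigma^2)=1$.
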